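# Hypergraph Multiway Partition under the Connectivity Objective

Claude

*Autonomous unpublished manuscript*

## Abstract

In connectivity multiway partition (Conn-MP), we are given a hypergraph with non-negative hyperedge weights and $k$ terminals. We must split the vertices into $k$ parts, one per terminal, so as to minimize $\sum_e w_e(\lambda(e)-1)$, where $\lambda(e)$ is the number of parts that meet $e$. This is the standard objective in hypergraph partitioning, and on graphs it is the multiway cut problem. For hypergraphs of unbounded rank, the best previous factor known to us is $2-2/k$. That factor is optimal, under the Unique Games Conjecture, if every cut hyperedge is instead charged only once.

We give a deterministic $(3/2-1/k)$-approximation for Conn-MP on all hypergraphs. The classical guarantee of Călinescu, Karloff and Rabani therefore extends from graphs to hypergraphs without loss. We also show that, under the Unique Games Conjecture, Conn-MP has no $(5/4-\epsilon)$-approximation for any constant $\epsilon>0$, even when hyperedges have at most four vertices.

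## 1 Introduction

Let $H=(V,E)$ be a hypergraph with weights $w:E\to\mathbb{R}_{\ge0}$, and let $t_1,\dots,t_k\in V$ be distinct terminals, where $k\ge2$. A *multiway partition* is a partition $V_1,\dots,V_k$ of $V$ with $t_i\in V_i$ for every $i\in[k]$. The *connectivity* of a hyperedge $e$ in this partition is
$$\lambda(e):=|\{i\in[k]: e\cap V_i\neq\emptyset\}|.$$
We study the following problem, denoted Conn-MP:
$$\min\Big\{\sum_{e\in E}w_e\,(\lambda(e)-1)\;:\;V_1,\dots,V_k\text{ is a multiway partition}\Big\}.$$
We write $\mathrm{OPT}$ for its optimum value. The *rank* of $H$ is the size of its largest hyperedge. Both $k$ and the rank are part of the input.

**Motivations and Connections.** Suppose that vertices are tasks, parts are processors, and a hyperedge is the set of tasks that use one data item. An item needed by $\lambda$ processors must be sent $\lambda-1$ times, so the objective is exactly the communication volume. This is why it is widely used in parallel sparse matrix computations [3] and in hypergraph partitioning software [4]. Terminals model tasks that are fixed to processors. When all hyperedges have size two, Conn-MP is the graph multiway cut problem, which is APX-hard [8].

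Two other extensions of multiway cut to hypergraphs have been studied from the viewpoint of approximation.

1. In *hypergraph multiway cut* (Hypergraph-MC), a hyperedge with $\lambda(e)\ge2$ costs $w_e$. This is equivalent to node-weighted multiway cut.
2. In *hypergraph multiway partition* (Hypergraph-MP), a hyperedge with $\lambda(e)\ge2$ costs $w_e\lambda(e)$.

All three are special cases of submodular multiway partition [7, 14]. For Conn-MP, choose a vertex $r(e)$ in each hyperedge, and let $f(S)$ be the total weight of the hyperedges that meet $S$ and have $r(e)\notin S$. Then $f$ is non-negative and submodular, and the objective equals $\sum_i f(V_i)$.

**Approximability.** For graph multiway cut, Dahlhaus, Johnson, Papadimitriou, Seymour and Yannakakis [8] obtained the factor $2-2/k$ from isolating cuts. Călinescu, Karloff and Rabani [2] improved it to $3/2-1/k$ by rounding a linear program that embeds the vertices in a simplex. The smallest factor we know of today is $1.2787$ [1]. The largest integrality gap we know of is $1.2325$ [5], and such gaps imply Unique Games hardness [13].

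For hypergraphs, the answer depends on the objective. Hypergraph-MC has a $(2-2/k)$-approximation [11], and Ene, Vondrák and Wu [10] proved that this is optimal under the Unique Games Conjecture. Chekuri and Ene [6, 7] gave a $(3/2-1/k)$-approximation for Hypergraph-MP. Ene and Nguyen [9] improved this to $4/3$ for 3-uniform hypergraphs. They also showed that the exponential clocks and Kleinberg–Tardos roundings, which drive the best graph algorithms, can lose a factor $\Omega(\sqrt k)$ on large hyperedges.

For Conn-MP, the factor $2-2/k$ follows from isolating cuts (Proposition 2.1) and from the general algorithm for submodular multiway partition [7, 10]. We know of no better bound for unbounded rank. The result for Hypergraph-MP does not give one: the two objectives can differ by a factor of two, so a direct transfer yields only about $3$. This leaves the question of whether the connectivity objective has a barrier at $2$, as Hypergraph-MC does.

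### 1.1 Results and Techniques

Our main result shows that it does not.

**Theorem 1.1.** *Conn-MP admits a deterministic polynomial-time $(3/2-1/k)$-approximation.*

We use the single-threshold rounding of [2]: the labels are processed in some order, and each label takes the remaining vertices whose coordinate reaches a threshold. The graph analysis subdivides every edge until its endpoints differ in only two coordinates. This step has no counterpart for a large hyperedge, whose vertices may differ in all coordinates at once.

Two ingredients replace it. The first is a polynomial-size linear program that describes hyperedges meeting one or two parts exactly, and describes the others only coarsely. A coarse description suffices because $\lambda\le\frac32(\lambda-1)$ when $\lambda\ge3$. The second is a telescoping bound on the connectivity of a hyperedge. Its $j$-th term depends only on the *set* of the first $j$ labels and on which of them is last. Averaging over the last label gives a quantity that the linear program controls, so a good order can be built from back to front.

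We complement the algorithm with a lower bound, which exceeds the bound of $1.2325$ inherited from graphs.

**Theorem 1.2.** *Assume the Unique Games Conjecture. For every constant $\epsilon>0$, it is NP-hard to approximate Conn-MP within $5/4-\epsilon$, even in hypergraphs of rank four.*

The proof applies the reduction of [10] to a new integrality gap instance, whose hyperedges correspond to the 4-cycles of a complete graph. We do not determine the exact threshold of Conn-MP: it lies between $5/4$ and $3/2$.

| Problem | Cost of a cut hyperedge | Lower bound | Upper bound |
|---|---|---|---|
| Graph multiway cut | $1$ | $1.2325$ [5, 13] | $1.2787$ [1] |
| Hypergraph-MC | $1$ | $2$ [10] | $2$ [11] |
| Hypergraph-MP | $\lambda$ | $1.2325$ [5, 13] | $3/2$ [6, 7] |
| Conn-MP | $\lambda-1$ | $5/4$ (Theorem 1.2) | $3/2$ (Theorem 1.1) |

*Table 1. Bounds for unbounded $k$. The lower bounds hold up to any constant $\epsilon>0$ under the Unique Games Conjecture.*

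## 2 Connectivity Multiway Partition

For context, we first record that the isolating cut argument of [8] applies to Conn-MP. We then prove Theorem 1.1 in Section 2.1 and Theorem 1.2 in Section 2.2.

**Proposition 2.1.** *Conn-MP admits a $(2-2/k)$-approximation.*

*Proof.* Let $d(S)$ be the total weight of the hyperedges that meet both $S$ and $V\setminus S$. For each $i$, a minimum cut computation gives a set $A_i$ that minimizes $d$ among the sets containing $t_i$ and no other terminal. Comparing with the parts $V_i^*$ of an optimum solution, and using $\lambda\le2(\lambda-1)$ for $\lambda\ge 2$, we get
$$\sum_i d(A_i)\le\sum_i d(V_i^*)\le2\,\mathrm{OPT}.$$
Renumber so that $d(A_k)$ is largest. Set $V_i:=A_i\setminus\bigcup_{j<i}A_j$ for $i<k$, and put the remaining vertices in $V_k$. If a hyperedge meets $V_i$ and also a later part, then it meets both $A_i$ and its complement. Hence the cost is at most $\sum_{i<k}d(A_i)\le(2-2/k)\,\mathrm{OPT}$. ∎

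### 2.1 Approximation Algorithm

We call the elements of $[k]$ *labels*, and write $ij$ for an unordered pair of distinct labels. The variable $x(v,i)$ indicates that $v\in V_i$. Each hyperedge $e$ has four further kinds of variables:

- $c_e(i)$ indicates that $e\subseteq V_i$.
- $y_e(ij)$ indicates that $e$ meets exactly the parts $V_i$ and $V_j$.
- $p_e(v,i,j)$, for $v\in e$ and $i\ne j$, indicates that $e$ meets exactly $V_i$ and $V_j$, and that $v\in V_i$.
- $z_e(i)$ indicates that $e$ meets at least three parts, one of which is $V_i$.

The relaxation Conn-MP-Rel is
$$\text{minimize}\quad\sum_{e\in E}w_e\Big(\sum_{ij}y_e(ij)+\frac23\sum_{i}z_e(i)\Big)$$
over non-negative variables, subject to
$$\sum_i x(v,i)=1\quad\forall v\in V,\qquad\qquad x(t_i,i)=1\quad\forall i\in[k],\tag{1}$$
$$p_e(v,i,j)+p_e(v,j,i)=y_e(ij)\qquad\forall e\in E,\ v\in e,\ i\neq j,\tag{2}$$
$$0\;\le\;x(v,i)-c_e(i)-\sum_{j\neq i}p_e(v,i,j)\;\le\;z_e(i)\qquad\forall e\in E,\ v\in e,\ i\in[k].\tag{3}$$
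It has $O(k|V|+k^2\sum_e|e|)$ variables and constraints. Let $\mathrm{OPT}_{\mathrm{frac}}$ be its optimum value.

**Lemma 2.2.** $\mathrm{OPT}_{\mathrm{frac}}\le\mathrm{OPT}$.

*Proof.* Given a multiway partition, set each variable to the indicator described above. Constraints (1) and (2) hold. The middle expression in (3) equals $0$ if $\lambda(e)\le2$. It equals $x(v,i)\le z_e(i)$ if $\lambda(e)\ge3$. So (3) holds too.

A hyperedge with $\lambda(e)\le2$ contributes exactly $w_e(\lambda(e)-1)$ to the objective. Any other hyperedge contributes $\frac23w_e\lambda(e)\le w_e(\lambda(e)-1)$. ∎

**Notation.** Fix an optimum solution of Conn-MP-Rel, and write $a^+:=\max\{a,0\}$. For $e\in E$, $i\in[k]$ and $J\subseteq[k]$, define
$$b_e(i):=\max_{v\in e}x(v,i),\qquad\tau_e(J):=\min_{v\in e}\,\max_{j\in J}x(v,j),\qquad h_e(J,i):=\big(b_e(i)-\tau_e(J)\big)^+,$$
with $\tau_e(\emptyset):=0$. Thus $\tau_e(J)$ is the largest threshold at which the labels of $J$ together take every vertex of $e$. We also define
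$$g_e(J):=\sum_{ij:\;\{i,j\}\cap J\neq\emptyset}y_e(ij)+\sum_{i\in J}z_e(i),$$
$$\Psi(J):=\sum_{e\in E}w_e\Big(\frac32\sum_{ij:\;\{i,j\}\subseteq J}y_e(ij)+\sum_{ij:\;|\{i,j\}\cap J|=1}y_e(ij)+\sum_{i\in J}z_e(i)\Big).$$
For $i\in J$, let $\Delta(J,i):=\Psi(J)-\Psi(J\setminus\{i\})$.

Let $(i_1,\dots,i_k)$ be an order of the labels and let $\theta\in(0,1]$. The *threshold partition* for this order and $\theta$ gives each vertex $v$ the first label among $i_1,\dots,i_{k-1}$ for which $x(v,\cdot)\ge\theta$. If there is no such label, $v$ receives $i_k$. By (1), this is a multiway partition.

**Algorithm 1 (Conn-MP Rounding).**

1. Compute an optimum solution of Conn-MP-Rel.
2. Set $J_k:=[k]$, and choose $i_k$ to maximize $\Delta([k],i_k)$.
3. For $j=k-1,\dots,1$, set $J_j:=J_{j+1}\setminus\{i_{j+1}\}$ and choose $i_j\in J_j$ such that
$$\sum_{e\in E}w_e\,h_e(J_j,i_j)\le\Delta(J_j,i_j).\tag{4}$$
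4. For each positive value $\theta$ among the numbers $x(v,i)$, form the threshold partition for $(i_1,\dots,i_k)$ and $\theta$. Return the cheapest one.

Together with Lemma 2.2, the next theorem implies Theorem 1.1.

**Theorem 2.3.** *Algorithm 1 is well defined, runs in polynomial time, and returns a multiway partition of cost at most $(3/2-1/k)\,\mathrm{OPT}_{\mathrm{frac}}$.*

We prove it through three lemmas. The first bounds the connectivity of a hyperedge for an arbitrary fixed order.

**Lemma 2.4.** *Fix an order $(i_1,\dots,i_k)$, and let $J_j:=\{i_1,\dots,i_j\}$. If $\theta$ is uniform in $(0,1]$, then every hyperedge $e$ satisfies*
$$\mathbb{E}[\lambda(e)-1]\le\sum_{j=1}^{k-1}h_e(J_j,i_j)$$
*in the threshold partition.*

*Proof.* Write $\tau_j:=\tau_e(J_j)$ and $b_j:=b_e(i_j)$, with $\tau_0=0$.

Let $j<k$, and suppose that some $v\in e$ receives the label $i_j$. Then $\theta\le x(v,i_j)\le b_j$. Since $v$ was not taken by an earlier label, we also have $\theta>\tau_{j-1}$. So the label $i_j$ appears on $e$ with probability at most $(b_j-\tau_{j-1})^+$. Similarly, the label $i_k$ appears on $e$ only if $\theta>\tau_{k-1}$, which has probability $1-\tau_{k-1}$. Therefore
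$$\mathbb{E}[\lambda(e)-1]\le\sum_{j=1}^{k-1}(b_j-\tau_{j-1})^+-\tau_{k-1}=\sum_{j=1}^{k-1}\Big((b_j-\tau_{j-1})^+-(\tau_j-\tau_{j-1})\Big).$$

It remains to show that the $j$-th summand equals $(b_j-\tau_j)^+=h_e(J_j,i_j)$. We have
$$\tau_{j-1}\le\tau_j\le\max\{\tau_{j-1},b_j\}.$$
The first inequality holds because $J_{j-1}\subseteq J_j$. The second follows by evaluating $\max_{i\in J_j}x(v,i)$ at a vertex $v$ that attains $\tau_{j-1}$.

**Case 1.** Suppose $b_j\le\tau_{j-1}$. Then $\tau_j=\tau_{j-1}$, and the summand is $0=(b_j-\tau_j)^+$.

**Case 2.** Suppose $b_j>\tau_{j-1}$. Then $\tau_j\le b_j$, and the summand is $b_j-\tau_j=(b_j-\tau_j)^+$. ∎

The benefit of telescoping is that the $j$-th term now involves $\tau_e(J_j)$, which does not depend on which label of $J_j$ comes last. Hence a single vertex of $e$ can be used to bound all the choices of the last label at once.

**Lemma 2.5.** *For every $e\in E$ and every non-empty $J\subseteq[k]$, we have $\sum_{i\in J}h_e(J,i)\le g_e(J)$.*

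*Proof.* Let $v\in e$ attain the minimum in $\tau_e(J)$. For each $i\in J$, we have $x(v,i)\le\tau_e(J)$ and $x(v,i)\le b_e(i)$. Hence $h_e(J,i)\le b_e(i)-x(v,i)$.

By (2), $p_e(u,i,j)\le y_e(ij)$ for all $u\in e$. So the upper bound in (3), applied at a vertex attaining $b_e(i)$, gives
$$b_e(i)\le c_e(i)+\sum_{j\ne i}y_e(ij)+z_e(i).$$
The lower bound in (3) gives $x(v,i)\ge c_e(i)+\sum_{j\neq i}p_e(v,i,j)$. Subtracting and using (2), we obtain
$$h_e(J,i)\le z_e(i)+\sum_{j\neq i}p_e(v,j,i).$$

Now sum over $i\in J$. A pair $ij$ with $i\in J$ and $j\notin J$ contributes $p_e(v,j,i)\le y_e(ij)$. A pair with both labels in $J$ contributes $p_e(v,j,i)+p_e(v,i,j)=y_e(ij)$. Pairs disjoint from $J$ contribute nothing. The total is at most $g_e(J)$. ∎

The third lemma explains the coefficient $3/2$ in $\Psi$. In the language of cooperative games, it says that $\Psi$ is the Hart–Mas-Colell potential [12] of the set function $\sum_e w_eg_e$.

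**Lemma 2.6.** *For every non-empty $J\subseteq[k]$, we have $\sum_{i\in J}\Delta(J,i)=\sum_{e\in E}w_e\,g_e(J)$.*

*Proof.* From the definition of $\Psi$,
$$\Delta(J,i)=\sum_{e\in E}w_e\Big(\frac12\sum_{j\in J\setminus\{i\}}y_e(ij)+\sum_{j\notin J}y_e(ij)+z_e(i)\Big).$$
In the sum over $i\in J$, a pair inside $J$ is counted twice with coefficient $1/2$. A pair with exactly one label in $J$ is counted once with coefficient $1$. ∎

*Proof of Theorem 2.3.* By Lemmas 2.5 and 2.6, every non-empty $J\subseteq[k]$ satisfies
$$\sum_{i\in J}\sum_{e\in E}w_e\,h_e(J,i)\le\sum_{e\in E}w_e\,g_e(J)=\sum_{i\in J}\Delta(J,i).$$
So Step 3 always finds a label satisfying (4). The linear program has polynomial size, and the remaining steps evaluate polynomially many explicit expressions. Hence the algorithm runs in polynomial time.

Every $\theta\in(0,1]$ gives the same threshold partition as the smallest value $x(v,i)$ that is at least $\theta$. Such a value exists because $x(t_1,1)=1$. Thus the output costs no more than the expected cost for a uniform $\theta$.

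Put $J_0:=\emptyset$, and note that $\Psi(\emptyset)=0$. By Lemma 2.4 and (4), this expected cost is at most
$$\sum_{j=1}^{k-1}\Delta(J_j,i_j)=\sum_{j=1}^{k-1}\big(\Psi(J_j)-\Psi(J_{j-1})\big)=\Psi(J_{k-1})=\Psi([k])-\Delta([k],i_k).$$
The first term on the right is
$$\Psi([k])=\sum_{e\in E}w_e\Big(\frac32\sum_{ij}y_e(ij)+\sum_iz_e(i)\Big)=\frac32\,\mathrm{OPT}_{\mathrm{frac}}.$$
By the choice of $i_k$ and Lemma 2.6, the second term satisfies
$$\Delta([k],i_k)\ge\frac1k\sum_{e\in E}w_e\Big(\sum_{ij}y_e(ij)+\sum_iz_e(i)\Big)\ge\frac1k\,\mathrm{OPT}_{\mathrm{frac}}.$$
Combining the last three displays proves the theorem. ∎

**Remark 2.7.** As $k$ grows, the factor $3/2$ cannot be improved relative to Conn-MP-Rel. Consider a single hyperedge of unit weight consisting of the $k$ terminals. Then $\mathrm{OPT}=k-1$, whereas setting $z_e(i)=1$ for all $i$ shows that $\mathrm{OPT}_{\mathrm{frac}}\le2k/3$.

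### 2.2 Inapproximability

A minimization constraint satisfaction problem (Min-CSP) is specified by an alphabet $[k]$ and a finite family of cost functions with values in $[0,1]$. An instance consists of variables, some of which may be pinned to given labels, and weighted constraints from the family.

The *Basic LP* has a distribution over the allowed labels of each variable. For each constraint, it also has a joint distribution over labelings of the constraint's variables, whose marginals must agree with those distributions. It minimizes the total expected cost. We use the following result.

**Theorem 2.8 (Ene, Vondrák and Wu [10]).** *Fix a Min-CSP whose family contains the binary not-equal cost function $\mathbb{1}[a\neq b]$. Suppose that the Basic LP has integrality gap at least $\gamma$ on some instance. Then, assuming the Unique Games Conjecture, the Min-CSP is NP-hard to approximate within $\gamma-\epsilon$ for every constant $\epsilon>0$.*

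For fixed $k$, consider the family with two members: the not-equal function, and the function $(\lambda-1)/3$ of four variables, where $\lambda$ counts their distinct labels. Merging all variables pinned to the same label into one terminal turns an instance into an instance of Conn-MP of rank at most four, with the same costs. So Theorem 1.2 follows from Theorem 2.8 and the next theorem, applied with a large constant $k$.

**Theorem 2.9.** *For every $k\ge4$, there is an instance of Conn-MP with $k$ terminals and hyperedges of sizes two and four such that the Basic LP has value at most $8/3$ and*
$$\mathrm{OPT}\ge\frac{10}{3}-\frac{8}{k-2}.$$

**The instance.** Let $K_k$ be the complete graph on $[k]$. Besides the terminals, the instance has one vertex $m_{ij}$ for each edge $ij$ of $K_k$. There are two kinds of hyperedges:

- For each edge $ij$, the hyperedges $\{t_i,m_{ij}\}$ and $\{t_j,m_{ij}\}$, each of weight $\frac53\big/\binom k2$.
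- For each 4-cycle $C$ of $K_k$, the hyperedge $\{m_{ij}:ij\in C\}$, of weight $1\big/\big(3\binom k4\big)$.

The weights of the second kind sum to one. The lower bound on $\mathrm{OPT}$ rests on the following count.

**Lemma 2.10.** *Mark each edge of $K_4$ either with one of its two endpoints or with the symbol $*$. Suppose that $\ell$ edges are marked with endpoints. Then the number of distinct marks on a 4-cycle, summed over the three 4-cycles of $K_4$, is at least $3+5\ell/6$.*

*Proof.* The edges of $K_4$ split into three perfect matchings, and each 4-cycle omits exactly one of them. So any mark that is used appears on at least two 4-cycles. It appears on all three if it is used in two different matchings.

A vertex marks at most three edges, and these lie in different matchings. It therefore contributes $2$ to the sum if it marks one edge, and $3$ if it marks two or three. The symbol $*$ contributes $3$ when $\ell\le3$, since it then marks at least three edges. It contributes at least $2$ when $\ell\in\{4,5\}$. This gives the following lower bounds.

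| $\ell$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| vertices | 0 | 2 | 3 | 3 | 5 | 6 | 8 |
| symbol $*$ | 3 | 3 | 3 | 3 | 2 | 2 | 0 |
| total | 3 | 5 | 6 | 6 | 7 | 8 | 8 |

The vertex entries for $\ell\le3$ are immediate. We check the other three.

- For $\ell=4$, at least two vertices are used. Either one of them marks at least two edges, or all four vertices are used.
- For $\ell=5$, either at least three vertices are used, or two are used and they mark three and two edges.
- For $\ell=6$, the used vertices cover $K_4$, so there are at least three. If there are exactly three, then two of them mark at least two edges each. If there are four, each contributes at least $2$.

In every column, the total is at least $3+5\ell/6$. ∎

*Proof of Theorem 2.9.* We first give a solution of the Basic LP. Let $m_{ij}$ take each of the labels $i$ and $j$ with probability $1/2$. Every hyperedge of size two then has expected cost $1/2$, so these hyperedges contribute $5/3$ in total.

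For a 4-cycle $C$, choose one of the two sides of its bipartition uniformly at random. Label each $m_{ij}$ with $ij\in C$ by the endpoint of $ij$ on that side. This has the required marginals and always uses exactly two labels. So the hyperedges of size four contribute $1$ in total, and the value is $8/3$.

Now fix a multiway partition. Mark the edge $ij$ with the label of $m_{ij}$ if this label is $i$ or $j$, and with $*$ otherwise. Let $\delta$ be the fraction of the edges of $K_k$ that are marked $*$. Of the two hyperedges $\{t_i,m_{ij}\}$ and $\{t_j,m_{ij}\}$, both are cut if $ij$ is marked $*$, and exactly one is cut otherwise. Hence the hyperedges of size two cost $\frac53(1+\delta)$.

Choose a uniformly random 4-cycle $C$ by choosing four vertices of $K_k$ and then one of the three 4-cycles on them. Let $\mu(C)$ be the number of distinct marks on $C$, and let $\lambda(C)$ be the connectivity of the corresponding hyperedge. Among the six edges on the four chosen vertices, the expected number marked with an endpoint is $6(1-\delta)$. By Lemma 2.10,
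$$\mathbb{E}[\mu(C)-1]\ge\frac13\cdot\frac56\cdot6(1-\delta)=\frac53(1-\delta).$$

Distinct endpoint marks are distinct labels, so $\lambda(C)\ge\mu(C)-1$ always holds. Moreover, $\lambda(C)\ge\mu(C)$ unless some edge $ij$ of $C$ is marked $*$ and the label of $m_{ij}$ is one of the other two vertices of $C$. Conditioned on an edge of $C$, the other two vertices form a uniformly random pair among $k-2$ vertices. By a union bound over the four edges, the exceptional event has probability at most $8/(k-2)$.

Thus the hyperedges of size four cost at least $\frac53(1-\delta)-\frac8{k-2}$. The total cost is at least
$$\frac53(1+\delta)+\frac53(1-\delta)-\frac8{k-2}=\frac{10}3-\frac8{k-2}.\qquad∎$$
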